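\documentclass[preprint,12pt,3p]{elsarticle}

\usepackage[colorlinks=true]{hyperref}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{ex}{Example}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\tn}{\tilde{\nu}}
\newcommand{\id}{\mathrm{id}}

\begin{document}

\begin{frontmatter}

\title{Dirichlet Eigenvalues of Sub-elliptic Operators:\\ A Short Proof by Averaging along Flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X=(X_1,\dots,X_m)$ be smooth vector fields that satisfy H\"ormander's condition near the closure of a bounded open set $\Omega\subset\R^n$. For the Dirichlet realization of $\sum_i X_i^*X_i$, H.~Chen and H.-G.~Chen proved a uniform heat kernel bound, a lower bound for the eigenvalues and a Weyl formula, all governed by the generalized M\'etivier index. We derive the three results from one elementary operator, an average over compositions of the flows of the $X_i$. The proof does not use the sharp Sobolev embedding, the ball-box theorem, Gaussian bounds, heat kernel expansions or a Tauberian theorem. It requires no regularity of $\partial\Omega$.
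\end{abstract}

\end{frontmatter}

\section{Introduction and Main Results}

Consider real $C^\infty$ vector fields $X=(X_1,\dots,X_m)$ on an open set $W\subset\R^n$. A \emph{commutator of length $d\ge1$} is a field of the form $[X_{i_1},[X_{i_2},\dots,[X_{i_{d-1}},X_{i_d}]\dots]]$, and $V_j(x)$ denotes the span at $x$ of the commutators of length at most $j$. We work under H\"ormander's condition \cite{Hormander}:

\medskip
(H): There is an integer $Q$ such that $V_Q(x)=\R^n$ for every $x\in W$.
\medskip

Fix a nonempty open set $\Omega\subset\subset W$. Let $H^1_{X,0}(\Omega)$ be the closure of $C_0^\infty(\Omega)$ for the norm $(\|u\|^2+\|Xu\|^2)^{1/2}$, where $\|\cdot\|$ is the $L^2$ norm and $\|Xu\|^2=\sum_i\|X_iu\|^2$. The form $\|Xu\|^2$ on this space defines the self-adjoint operator
\[
L=-\triangle_X=\sum_{i=1}^m X_i^*X_i
\]
on $L^2(\Omega)$. It has eigenvalues $0<\lambda_1\le\lambda_2\le\cdots\to\infty$ and a real orthonormal basis of eigenfunctions $\phi_k$ (see Proposition \ref{p:nash}). We put
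\[
N(\lambda)=\#\{k:\lambda_k\le\lambda\},\qquad N(x,\lambda)=\sum_{\lambda_k\le\lambda}\phi_k(x)^2 .
\]
With $\nu_j(x)=\dim V_j(x)$ and $\nu_0(x)=0$, set
\[
\nu(x)=\sum_{j=1}^Q j\big(\nu_j(x)-\nu_{j-1}(x)\big),\qquad
\tn=\max_{x\in\overline\Omega}\nu(x),\qquad H=\{x\in\Omega:\nu(x)=\tn\}.
\]
The integer $\tn$ is the generalized M\'etivier index of $\Omega$.

When all the $\nu_j$ are constant, M\'etivier \cite{Metivier} showed that $N(\lambda)\sim c\lambda^{\tn/2}$. Without that hypothesis, Fefferman and Phong \cite{FP} estimated $N(\lambda)$ on closed manifolds through the volumes of subunit balls, and Chen and Luo \cite{ChenLuo} obtained $\lambda_k\ge ck^{2/(nQ)}$ for divergence-free fields. The three theorems below are due to H.~Chen and H.-G.~Chen \cite{CC}, for connected $\Omega$ with smooth non-characteristic boundary and $Q\ge2$. Finer asymptotics under additional hypotheses are given in \cite{CCL1,CHT2}.

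The proof in \cite{CC} relies on Yung's sharp Sobolev embedding \cite{Yung}, Derridj's boundary regularity \cite{Derridj}, the Gaussian bounds of Kusuoka and Stroock \cite{KS}, Takanobu's heat kernel expansion \cite{Takanobu} and Karamata's Tauberian theorem. Substitutes for the main inputs have appeared since. Chen, Chen and Li \cite{CCL2} proved the Sobolev inequality on arbitrary bounded open sets, using Rothschild--Stein lifting and volume estimates for subunit balls. Colin de Verdi\`ere, Hillairet and Tr\'elat \cite[Part I]{CHT1} obtained the leading term of the heat kernel from the Trotter--Kato theorem and sub-elliptic estimates uniform in a parameter. Together these give the shortest earlier route that we know. The proof given here uses none of these results.

We begin with the heat kernel bound.

\begin{theorem}\label{thm1}
Let $X$ satisfy (H) and let $\Omega\subset\subset W$ be open. Then $e^{-tL}$ has a kernel $h_D\in C^\infty(\Omega\times\Omega\times(0,\infty))$, which is strictly positive if $\Omega$ is connected. There is a constant $C_0=C_0(X,\Omega)$ such that
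\begin{equation}\label{e:heat}
h_D(x,x,t)\le C_0\,t^{-\tn/2}\qquad\text{for all }x\in\Omega,\ t>0.
\end{equation}
\end{theorem}

It implies the lower bound for the eigenvalues.

\begin{theorem}\label{thm2}
Under the hypotheses of Theorem \ref{thm1}, and with the same $C_0$,
\[
\sum_{j=1}^k\lambda_j\ge (C_0e|\Omega|)^{-2/\tn}\,k^{1+2/\tn}\qquad\text{for all }k\ge1.
\]
\end{theorem}

The third result is the asymptotic formula, which we state together with its local form.

\begin{theorem}\label{thm3}
Under the hypotheses of Theorem \ref{thm1}, there is a bounded measurable function $\gamma_0>0$ on $\overline\Omega$ such that
\begin{equation}\label{e:local}
\Gamma\big(\tfrac{\tn}{2}+1\big)\lim_{\lambda\to\infty}\lambda^{-\tn/2}N(x,\lambda)
=\lim_{t\to0^+}t^{\tn/2}h_D(x,x,t)=\gamma_0(x)\chi_H(x)\quad\text{in }L^1(\Omega).
\end{equation}
Consequently
\begin{equation}\label{e:weyl}
\lim_{\lambda\to\infty}\lambda^{-\tn/2}N(\lambda)=c_0:=\frac{1}{\Gamma(\frac{\tn}{2}+1)}\int_H\gamma_0(x)\,dx ,
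\end{equation}
and as $k\to\infty$:
\begin{itemize}
\item if $|H|>0$, then $\lambda_k=c_0^{-2/\tn}k^{2/\tn}+o(k^{2/\tn})$;
\item if $|H|=0$, then $k^{2/\tn}/\lambda_k\to0$.
\end{itemize}
\end{theorem}

\begin{remark}
These statements contain Theorems 1.1--1.3 of \cite{CC}. By \eqref{e:local}, $\gamma_0$ agrees almost everywhere on $H$ with the heat coefficient used there. Its values outside $H$ play no role. The complementary upper bound $\lambda_k\le C(k-1)^{2/n}+\lambda_1$ of \cite[Theorem 1.4]{CC} follows from $\|Xu\|\le C\|\nabla u\|$ and the min-max principle on a cube in $\Omega$. We do not treat \cite[Theorem 1.5]{CC}, which assumes an extra integrability condition.
\end{remark}

Our tool is an average $A_r$ over boxes of volume at least $cr^{\tn}$, which satisfies $\|A_ru-u\|\le Cr\|Xu\|$. These two properties give Theorem \ref{thm1}. They also show that replacing each $\phi_k$ by $A_r\phi_k$ hardly changes $N(x,\lambda)$ when $r^2\lambda$ is small. After this replacement, the sum at a point $x$ is given by the spectral measure of a single $L^2$ function. It therefore converges after rescaling by a weak compactness argument, with no regularity estimate for the rescaled operators.

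\begin{remark}
Most of the ingredients are known, and we prove them in the form we need. Commutators of flows are used in \cite{Hormander,NSW}, and are applied to integral inequalities in \cite{LM,MM}. Passing from an averaging estimate to a Nash inequality is the pseudo-Poincar\'e method \cite[Section 3.3]{SC}, and passing from there to a heat kernel bound is Nash's idea \cite{Nash}. Theorem \ref{thm2} is deduced as in \cite{ChengLi,CC}. Lemma \ref{l:coord} is the standard construction of privileged coordinates \cite{Bellaiche}, and rescaling to a homogeneous model is the strategy of \cite{Metivier,CHT1}. The step that we have not seen elsewhere is the replacement of $\phi_k$ by $A_r\phi_k$ in the proof of Theorem \ref{thm3}.
\end{remark}

Section 2 lists the three classical facts that we quote and fixes notation. Section 3 constructs $A_r$, and Section 4 carries out the rescaling. The theorems are proved in Section 5.

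\section{Preliminaries}

Functions are real valued, and those defined on an open subset of $\R^n$ are extended by zero. After multiplying the $X_i$ by a cut-off function equal to $1$ near $\overline\Omega$, we may assume that they are compactly supported fields on $\R^n$ which satisfy (H) near $\overline\Omega$. Their flows $e^{tX_i}$ are then defined for all $t$. Jacobians are taken in absolute value.

\subsection{Three classical facts.}

\begin{proposition}[Markov property]\label{p:markov}
The operators $e^{-tL}$ preserve positivity and are contractions for the $L^1$ and $L^\infty$ norms.
\end{proposition}
\begin{proof}
If $u\in C_0^\infty(\Omega)$ and $\theta$ is smooth with $\theta(0)=0$ and $0\le\theta'\le1$, then $|X(\theta\circ u)|\le|Xu|$. So the Beurling--Deny criterion applies \cite[Theorems 1.4.1 and 3.1.1]{FOT}.
\end{proof}

\begin{proposition}[Friedrichs \cite{Friedrichs}]\label{p:friedrichs}
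Let $Z$ be a smooth vector field on $\R^n$. If $v\in L^2$ has compact support and $Zv\in L^2$, then the mollifications $v_\varepsilon$ of $v$ satisfy $Zv_\varepsilon\to Zv$ in $L^2$.
\end{proposition}

\begin{proposition}[H\"ormander \cite{Hormander}]\label{p:hypo}
Suppose that the smooth real fields $Z_0,\dots,Z_q$ and their commutators span the tangent space at each point of an open set, and let $c$ be smooth. Then every distribution $u$ with $(\sum_{i=1}^qZ_i^2+Z_0+c)u=0$ is smooth there.
\end{proposition}

We use Proposition \ref{p:hypo} only to know that the $\phi_k$ and $h_D$ are smooth in the interior.

\subsection{Frames of commutators.}

A \emph{frame} is an $n$-tuple $Y=(Y_1,\dots,Y_n)$ of commutators, of lengths $w_1,\dots,w_n$. We regard $Y(x)$ as the matrix with columns $Y_j(x)$, and write
\[
|w|=\sum_jw_j,\qquad D(x)=|\det Y(x)|,\qquad \delta_ry=(r^{w_1}y_1,\dots,r^{w_n}y_n).
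\]
Let $x\in\overline\Omega$ and $D(x)>0$. The vectors $Y_j(x)$ with $w_j\le k$ are independent in $V_k(x)$, so
\begin{equation}\label{e:weight}
|w|=\sum_{k\ge0}\#\{j:w_j>k\}\ge\sum_{k\ge0}\big(n-\nu_k(x)\big)=\nu(x).
\end{equation}
Equality holds exactly when these vectors form a basis of $V_k(x)$ for every $k$. We then call the frame \emph{adapted} at $x$. Completing bases of $V_1(x)\subset V_2(x)\subset\cdots$ in turn produces such a frame.

A \emph{patch} is an open ball $U$ together with a frame such that $D>0$ on $\overline U$ and $|w|\le\tn$. Each $x\in\overline\Omega$ lies in a patch with $|w|=\nu(x)$. By \eqref{e:weight}, the frame of a patch is adapted at every point of $U\cap H$.

\section{Averages along flows and a Nash inequality}

\subsection{Construction of the averages.}

\begin{lemma}\label{l:comm}
For each commutator $Z$ of length $d$ there is a finite composition $g_{r,s}$ of the maps $e^{\pm rX_i}$ and $e^{\pm rsX_i}$, given by the same word for all $r,s\in\R$, such that
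\[
g_{r,0}=\id,\qquad g_{r,s}=\id+r^dG_{r,s},\qquad G_{0,s}=sZ,
\]
where $G_{r,s}(x)$ is smooth in $(r,s,x)$.
\end{lemma}
\begin{proof}
For $Z=X_i$ take $e^{rsX_i}$. Suppose that $g=\id+r^dG$ has been found for $Z$. Write $f=e^{rX_i}=\id+rF$, where $F$ is smooth and equals $X_i$ at $r=0$. By the fundamental theorem of calculus,
\[
g\circ f-f\circ g=r^d(G\circ f-G)-r(F\circ g-F)=r^{d+1}\widetilde G,
\]
where $\widetilde G$ is smooth and equals $s\,(dZ\cdot X_i-dX_i\cdot Z)=s[X_i,Z]$ at $r=0$. Hence
\[
g\circ f\circ g^{-1}\circ f^{-1}=\id+r^{d+1}\,\widetilde G\circ g^{-1}\circ f^{-1}
\]
has the required properties for $[X_i,Z]$.
\end{proof}

Given a frame, let $g^j_{r,s}$ be the maps attached to $Y_j$. With $I=[-\frac12,\frac12]^n$, define
\[
\Psi_{r,s}=g^1_{r,s_1}\circ\cdots\circ g^n_{r,s_n}\quad(s\in I),\qquad
A_ru(x)=\int_Iu(\Psi_{r,s}(x))\,ds .
\]

\begin{proposition}\label{p:avg}
For each patch there are $C>0$ and $r_0\in(0,1]$ such that the following statements hold for $0<r\le r_0$.
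\begin{enumerate}
\item[(i)] For $u\in H^1_{X,0}(\Omega)$ and $s\in I$, with norms in $L^2(\R^n)$,
\begin{equation}\label{e:approx}
\|u\circ\Psi_{r,s}-u\|\le Cr\|Xu\|,\qquad \|A_ru-u\|\le Cr\|Xu\|.
\end{equation}
\item[(ii)] For $x\in U$, the map $s\mapsto\Psi_{r,s}(x)$ is a diffeomorphism of $I$ onto a neighborhood $B_r(x)$ of $x$, with Jacobian $D(x)r^{|w|}(1+O(r))$ uniformly in $x$ and $s$. Thus $A_ru(x)=\langle u,K_{x,r}\rangle$ for a probability density $K_{x,r}$ on $B_r(x)$, and
\begin{equation}\label{e:kernel}
\|K_{x,r}\|^2\le\|K_{x,r}\|_\infty\le Cr^{-|w|}.
\end{equation}
\end{enumerate}
\end{proposition}
\begin{proof}
(i) By density we may take $u\in C_0^\infty(\Omega)$. Composition with $e^{tX_i}$ is bounded on $L^2$, uniformly for $|t|\le1$. So the identity $u\circ e^{tX_i}-u=\int_0^t(X_iu)\circ e^{\tau X_i}d\tau$ gives $\|u\circ e^{tX_i}-u\|\le C|t|\,\|Xu\|$. The map $\Psi_{r,s}$ is a composition of a fixed number of such flows with $|t|\le r$, and
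\[
u\circ f\circ g-u=(u\circ f-u)\circ g+(u\circ g-u).
\]
This proves the first inequality. The second follows by integrating in $s$.

(ii) Each $g^j_{r,s_j}$ is $\id+O(r)$ in $C^1$ on compact sets, and $\partial_{s_j}g^j_{r,s_j}=r^{w_j}(Y_j+O(r))$. The chain rule gives the matrix identity
\[
\partial_s\Psi_{r,s}(x)=\big(Y(x)+O(r)\big)\delta_r
\]
uniformly on $\overline U\times I$, and hence the Jacobian. Integrating along a segment in $I$, we obtain
\[
\Psi_{r,s}(x)-\Psi_{r,s'}(x)=\big(Y(x)+O(r)\big)\delta_r(s-s').
\]
Since $Y^{-1}$ is bounded on $\overline U$, the map is injective for small $r$. It sends the interior point $0$ of $I$ to $x$. The last assertion follows by a change of variables.
\end{proof}

\begin{ex}
For the Grushin fields $X=(\partial_{x_1},x_1\partial_{x_2})$ and the frame $(X_1,[X_1,X_2])$, one finds $\Psi_{r,s}(x)=(x_1+rs_1,\,x_2+r^2s_2)$. Here $A_r$ is the mean over an $r\times r^2$ rectangle.
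\end{ex}

\subsection{A Nash inequality.}

\begin{proposition}\label{p:nash}
The embedding $H^1_{X,0}(\Omega)\subset L^2(\Omega)$ is compact, and $\lambda_1>0$. Moreover, there is $C>0$ such that for all $u\in H^1_{X,0}(\Omega)$ and all $r>0$,
\begin{equation}\label{e:nash}
\|u\|^2\le C\big(r\|u\|\,\|Xu\|+r^{-\tn}\|u\|_{1}^2\big).
\end{equation}
\end{proposition}
\begin{proof}
Cover $\overline\Omega$ by finitely many patches, with a common $r_0$. For each of them, $A_r:L^2(\Omega)\to L^2(U)$ is Hilbert--Schmidt by \eqref{e:kernel}. By \eqref{e:approx}, the restriction map $H^1_{X,0}(\Omega)\to L^2(U)$ is the norm limit of $A_r$ as $r\to0$. This gives compactness.

Suppose that $u\in H^1_{X,0}(\Omega)$ and $Xu=0$. By \eqref{e:approx}, the support of $u$ is invariant under the maps $\Psi_{r,s}$, so with each point $x$ it contains a neighborhood $B_r(x)$. Being open and compact in $\R^n$, it is empty. Thus $\lambda_1>0$.

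For $r\le r_0$, \eqref{e:approx} and \eqref{e:kernel} give
\[
\int_Uu^2=\int_Uu\,(u-A_ru)+\int_Uu\,A_ru\le Cr\|u\|\,\|Xu\|+Cr^{-\tn}\|u\|_1^2 ,
\]
and we sum over the patches. For $r>r_0$, \eqref{e:nash} follows from $\|u\|\le\lambda_1^{-1/2}\|Xu\|$.
\end{proof}

\section{Asymptotics of the averaged spectral function}

In this section we fix $x\in\Omega$ and a patch containing $x$ whose frame is adapted at $x$. Our aim is the following statement.

\begin{proposition}\label{p:limit}
For every $\tau>0$, the quantity
\[
r^{\nu(x)}\sum_{\lambda_k\le\tau/r^2}\big(A_r\phi_k(x)\big)^2
\]
has a finite limit as $r\to0^+$.
\end{proposition}

We first rescale the vector fields, and then the kernel $K_{x,r}$.

\begin{lemma}\label{l:coord}
There is a diffeomorphism $\Theta$ of $\R^n$, with $\Theta(x)=0$ and constant Jacobian $1/D(x)$, which has the following property. Put $\Theta_r=\delta_{1/r}\circ\Theta$ and $X_i^r=(\Theta_r)_*(rX_i)$ for $r>0$. Then $X_i^r(y)$ extends smoothly to $(r,y)\in[0,\infty)\times\R^n$. The fields $X_i^0$ are complete, and
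\begin{equation}\label{e:homog}
X_i^0(v\circ\delta_\rho)=\rho\,(X_i^0v)\circ\delta_\rho\qquad(\rho>0).
\end{equation}
\end{lemma}
\begin{proof}
Let $\mathfrak g_l$ be the real span of the commutators of length at most $l$. By the Jacobi identity, $[\mathfrak g_l,\mathfrak g_{l'}]\subset\mathfrak g_{l+l'}$. Say that a smooth function $f$ has \emph{order $\ge k$} if $Z_1\cdots Z_pf(x)=0$ whenever $p\ge0$, $Z_i\in\mathfrak g_{l_i}$ and $\sum l_i<k$. By Leibniz's rule, orders add under multiplication. Write $Y^\alpha=Y_1^{\alpha_1}\cdots Y_n^{\alpha_n}$. We make two observations.

\smallskip
(a) \emph{If $Y^\alpha f(x)=0$ whenever $w\cdot\alpha<k$, then $f$ has order $\ge k$.}

We use induction on $p$, the case $p=0$ being $\alpha=0$. Exchanging two adjacent factors changes $Z_1\cdots Z_pf(x)$ by a term with $p-1$ factors and the same $\sum l_i$, which vanishes. So this number is symmetric in the $Z_i$. It depends on $Z_1$ only through $Z_1(x)$, hence on each $Z_i$ only through $Z_i(x)$. We may therefore replace each $Z_i$ by a constant linear combination of the $Y_j$ with $w_j\le l_i$. Expanding and reordering gives terms $Y^\alpha f(x)$ with $w\cdot\alpha<k$, which are zero.

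\smallskip
(b) \emph{Let $z$ be coordinates centered at $x$ with $Y_j(x)=\partial_{z_j}$, and let $\mathcal P_k(z)$ be the span of the $z^\alpha$ with $w\cdot\alpha<k$. Then $P\mapsto(Y^\alpha P(x))_{w\cdot\alpha<k}$ is bijective on $\mathcal P_k(z)$.}

Indeed, if $z^\alpha$ is a monomial of least ordinary degree in $P\ne0$, then $Y^\alpha P(x)=\partial_z^\alpha P(x)\ne0$. So the map is injective, and the two dimensions are equal.

\smallskip
Start from the affine coordinates $z=Y(x)^{-1}(\,\cdot\,-x)$. By (a) and (b) there are $P_j\in\mathcal P_{w_j}(z)$ such that $y_j=z_j-P_j$ has order $\ge w_j$. The polynomial $P_j$ involves only the $z_l$ with $w_l<w_j$. Hence $\Theta=(y_1,\dots,y_n)$ is a diffeomorphism of $\R^n$ with Jacobian $1/D(x)$, and $\Theta(x)=0$. Also $Y_ly_j(x)=Y_lz_j(x)$: both sides vanish if $w_l<w_j$, and otherwise $P_j$ does not involve $z_l$. Thus (b) applies to the coordinates $y$ as well.

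Write $X_i=\sum_ja_{ij}(y)\partial_{y_j}$, so that $a_{ij}=X_iy_j$ has order $\ge w_j-1$. Taylor's formula gives
\[
a_{ij}=P+\sum_{w\cdot\alpha\ge w_j-1}y^\alpha b_\alpha(y),
\]
with $P\in\mathcal P_{w_j-1}(y)$ and finitely many smooth $b_\alpha$. The sum has order $\ge w_j-1$, hence so does $P$, and $P=0$ by (b). The $j$th coefficient of $X_i^r$ is therefore
\[
r^{1-w_j}a_{ij}(\delta_ry)=\sum_{w\cdot\alpha\ge w_j-1}r^{w\cdot\alpha-w_j+1}\,y^\alpha b_\alpha(\delta_ry),
\]
which is smooth up to $r=0$. At $r=0$ it is a linear combination of the $y^\alpha$ with $w\cdot\alpha=w_j-1$. This gives \eqref{e:homog}. These monomials involve only the $y_l$ with $w_l<w_j$, so the flow of $X_i^0$ is found by successive integrations and exists for all time.
\end{proof}

The map $\Theta_r^{-1}$ has the constant Jacobian $J_r=D(x)r^{\nu(x)}$. Put $\kappa_r=J_r\,K_{x,r}\circ\Theta_r^{-1}$.

\begin{lemma}\label{l:kernel}
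As $r\to0^+$, $\kappa_r$ converges in $L^2(\R^n)$ to a function $\kappa_0$.
\end{lemma}
\begin{proof}
Let $T_r(s)=\Theta_r(\Psi_{r,s}(x))$. By Proposition \ref{p:avg}(ii), $T_r$ is injective on $I$ with Jacobian $1+O(r)$. Hence
\[
\kappa_r=(1+O(r))\chi_{T_r(I)},\qquad |T_r(I)|\to1 .
\]
The point $T_r(s)$ is the image of $0$ under a fixed word in the flows $e^{\pm X_i^r}$ and $e^{\pm s_jX_i^r}$. By Lemma \ref{l:coord} and the smooth dependence of flows on parameters, $T_r$ converges in $C^1(I)$ to a map $T_0$. The Jacobian of $T_0$ is $1$, so $|T_0(I)|\le1$. Since $T_0(I)$ is compact, uniform convergence gives $|T_r(I)\setminus T_0(I)|\to0$. Then also
\[
|T_0(I)\setminus T_r(I)|=|T_0(I)|-|T_r(I)|+|T_r(I)\setminus T_0(I)|\le o(1).
\]
So $\kappa_r\to\chi_{T_0(I)}$ in $L^2$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:limit}]
Let $\Omega_r=\Theta_r(\Omega)$ and $\Omega_0=\R^n$. Every compact set lies in $\Omega_r$ for small $r$. For $r\ge0$, let $L_r$ be the operator of the form $\|X^rv\|^2$ on $H^1_{X^r,0}(\Omega_r)$. For small $r\ge0$, let $\sigma_r$ be the spectral measure of $L_r$ for the vector $\kappa_r\in L^2(\Omega_r)$. When $r>0$, the unitary map $u\mapsto J_r^{1/2}u\circ\Theta_r^{-1}$ carries $r^2L$ to $L_r$ and $J_r^{1/2}K_{x,r}$ to $\kappa_r$. Hence
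\[
\sigma_r([0,\tau])=D(x)\,r^{\nu(x)}\sum_{\lambda_k\le\tau/r^2}\big(A_r\phi_k(x)\big)^2 ,
\]
and it suffices to show that $\sigma_r([0,\tau])\to\sigma_0([0,\tau])$.

Fix $a>0$ and let $v_r=(a+L_r)^{-1}\kappa_r$, that is,
\begin{equation}\label{e:weak}
a\langle v_r,\varphi\rangle+\langle X^rv_r,X^r\varphi\rangle=\langle\kappa_r,\varphi\rangle
\qquad\text{for all }\varphi\in H^1_{X^r,0}(\Omega_r).
\end{equation}
Taking $\varphi=v_r$ shows that $v_r$ and $X^rv_r$ are bounded in $L^2(\R^n)$. Let $v$ be a weak limit of $v_r$ along a sequence $r\to0$. Along this sequence $X^rv_r\to X^0v$ as distributions, and therefore weakly in $L^2$. Passing to the limit in \eqref{e:weak}, we get
\[
a\langle v,\varphi\rangle+\langle X^0v,X^0\varphi\rangle=\langle\kappa_0,\varphi\rangle
\qquad\text{for all }\varphi\in C_0^\infty(\R^n).
\]
Take $\zeta\in C_0^\infty(\R^n)$ equal to $1$ near $0$. By \eqref{e:homog}, $\|X^0(\zeta\circ\delta_\rho)\|_\infty=O(\rho)$, so $(\zeta\circ\delta_\rho)v\to v$ in the norm $\|\cdot\|+\|X^0\cdot\|$ as $\rho\to0$. With Proposition \ref{p:friedrichs}, this shows that $v\in H^1_{X^0,0}(\R^n)$. Thus $v=(a+L_0)^{-1}\kappa_0=v_0$, and the whole family $v_r$ converges weakly to $v_0$. By Lemma \ref{l:kernel},
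\[
\int\frac{d\sigma_r(\mu)}{a+\mu}=\langle\kappa_r,v_r\rangle\longrightarrow\langle\kappa_0,v_0\rangle=\int\frac{d\sigma_0(\mu)}{a+\mu}.
\]

The masses $\|\kappa_r\|^2$ of the $\sigma_r$ are bounded. By partial fractions and the Stone--Weierstrass theorem, the functions $(a+\mu)^{-1}$, $a>0$, span a dense subspace of the continuous functions on $[0,\infty)$ that vanish at infinity. So $\sigma_r\to\sigma_0$ vaguely on $[0,\infty)$, and it remains to check that $\sigma_0(\{\tau\})=0$. If $\tau$ were an eigenvalue of $L_0$, then by \eqref{e:homog} so would be $\rho^2\tau$ for every $\rho>0$. This is impossible for a self-adjoint operator on a separable space.
\end{proof}

\section{Proofs of Theorems \ref{thm1}, \ref{thm2} and \ref{thm3}}

\subsection{Proof of Theorem \ref{thm1}.}
\begin{proof}
\emph{The upper bound.} Let $f\in L^2(\Omega)$ with $\|f\|_1\le1$, and put $u_t=e^{-tL}f$. Since $\lambda_1>0$, the number $M=\sup_{t>0}t^{\tn/2}\|u_t\|^2$ is finite. The spectral theorem gives $\|u_{2t}\|\le\|u_t\|$ and $\|Xu_{2t}\|\le t^{-1/2}\|u_t\|$. Apply \eqref{e:nash} to $u_{2t}$ with $r=\eta\sqrt t$, multiply by $(2t)^{\tn/2}$ and take the supremum in $t$. This yields
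\[
M\le2^{\tn/2}C\big(\eta M+\eta^{-\tn}\big).
\]
Choosing $\eta$ with $2^{\tn/2}C\eta=\frac12$, we bound $M$ independently of $f$. By duality,
\[
\|e^{-tL}g\|_\infty\le Ct^{-\tn/4}\|g\|\qquad\text{for all }g\in L^2(\Omega).
\]
The $\phi_k$ are smooth in $\Omega$ by Proposition \ref{p:hypo}. Given $x\in\Omega$, take $g=\sum_{k\le p}e^{-\lambda_kt}\phi_k(x)\phi_k$, evaluate $e^{-tL}g$ at $x$, and let $p\to\infty$. After replacing $2t$ by $t$, we obtain
\begin{equation}\label{e:series}
\sum_ke^{-\lambda_kt}\phi_k(x)^2\le C_0t^{-\tn/2}\qquad(x\in\Omega,\ t>0).
\end{equation}

\emph{Smoothness.} The kernel of $e^{-tL}$ is
\[
h_D(x,y,t)=\sum_ke^{-\lambda_kt}\phi_k(x)\phi_k(y),
\]
so \eqref{e:series} is \eqref{e:heat}. For $\operatorname{Re}t\ge2a>0$, \eqref{e:series} and the Cauchy--Schwarz inequality bound the sum of the terms with $k\ge p$ by $C_0a^{-\tn/2}e^{-\lambda_pa}$. Thus $h_D$ is continuous, and analytic in $t$. It solves $(2\partial_t+L_x+L_y)h_D=0$ in the sense of distributions, so it is smooth by Proposition \ref{p:hypo}.

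\emph{Positivity.} Proposition \ref{p:markov} gives $h_D\ge0$. For $\varphi\in C_0^\infty(\Omega)$ we have $\varphi-e^{-tL}\varphi=\int_0^te^{-sL}L\varphi\,ds$. Hence, by the same proposition and the Cauchy--Schwarz inequality,
\begin{equation}\label{e:lower}
\varphi(x)-t\|L\varphi\|_\infty\le\int_\Omega h_D(x,y,t)\varphi(y)\,dy\le h_D(x,x,2t)^{1/2}\|\varphi\| .
\end{equation}
Taking $\varphi(x)=1$ and $t$ small, we see that some $\phi_k(x)\ne0$. So $h_D(x,x,t)>0$ for all $t$.

By the semigroup law and continuity, $h_D(x,z,t)>0$ and $h_D(z,y,s)>0$ imply $h_D(x,y,t+s)>0$. With $z=y$, this shows that if $h_D(x,y,\cdot)$ vanishes at $t_0$, then it vanishes on $(0,t_0]$, and so everywhere by analyticity. The relation $h_D(x,y,t)>0$ is therefore independent of $t$, and it is an equivalence relation on $\Omega$ with open classes. If $\Omega$ is connected, there is only one class.
\end{proof}

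\subsection{Proof of Theorem \ref{thm2}.}
\begin{proof}
Let $a=\frac1k\sum_{j\le k}\lambda_j$. By convexity, and by integrating \eqref{e:series} at $t=1/a$,
\[
ke^{-1}\le\sum_{j\le k}e^{-\lambda_j/a}\le C_0|\Omega|\,a^{\tn/2}.
\]
Solving for $a$ gives the result.
\end{proof}

\subsection{Proof of Theorem \ref{thm3}.}
\begin{proof}
Put $f_\lambda(x)=\big(\lambda^{-\tn/2}N(x,\lambda)\big)^{1/2}$. Taking $t=1/\lambda$ in \eqref{e:series} gives
\begin{equation}\label{e:bounded}
f_\lambda^2\le eC_0,\qquad \lambda^{-\tn/2}N(\lambda)\le eC_0|\Omega|\qquad(\lambda>0).
\end{equation}

\emph{Convergence.} Given a patch, let $E=U\cap\Omega$ if $|w|<\tn$, and $E=U\cap H$ if $|w|=\tn$. The sets of the first kind are open and have union $\Omega\setminus H$. Those of the second kind are relatively open in $H$ and cover it. So countably many sets $E$ cover $\Omega$.

Fix one of them and a number $\tau>0$. For large $\lambda$ put $r=(\tau/\lambda)^{1/2}$ and
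\[
\tilde f_\lambda(x)=\Big(\lambda^{-\tn/2}\sum_{\lambda_k\le\lambda}\big(A_r\phi_k(x)\big)^2\Big)^{1/2}.
\]
The triangle inequality in $\R^{N(\lambda)}$, followed by \eqref{e:approx} and \eqref{e:bounded}, gives
\begin{equation}\label{e:key}
\|f_\lambda-\tilde f_\lambda\|^2_{L^2(E)}
\le\lambda^{-\tn/2}\sum_{\lambda_k\le\lambda}\|\phi_k-A_r\phi_k\|^2
\le Cr^2\lambda\cdot\lambda^{-\tn/2}N(\lambda)\le C'\tau ,
\end{equation}
where $C'$ does not depend on $\tau$ or $\lambda$. By Bessel's inequality and \eqref{e:kernel},
\[
\tilde f_\lambda(x)^2\le\lambda^{-\tn/2}\|K_{x,r}\|^2\le C\tau^{-\tn/2}r^{\tn-|w|}\qquad(x\in E).
\]

If $|w|<\tn$, then $\tilde f_\lambda\to0$ uniformly on $E$ as $\lambda\to\infty$. Since $\tau$ is arbitrary, \eqref{e:key} shows that $f_\lambda\to0$ in $L^2(E)$. If $|w|=\tn$, then $\tilde f_\lambda$ is uniformly bounded on $E$, and it converges at every point of $E$ by Proposition \ref{p:limit}. So it converges in $L^2(E)$, and \eqref{e:key} gives
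\[
\limsup_{\lambda,\mu\to\infty}\|f_\lambda-f_\mu\|_{L^2(E)}\le2(C'\tau)^{1/2}.
\]
Again $\tau$ is arbitrary, so $f_\lambda$ converges in $L^2(E)$.

Finitely many sets $E$ cover $\Omega$ up to a set of arbitrarily small measure. By \eqref{e:bounded}, $f_\lambda$ therefore converges in $L^2(\Omega)$ to a bounded function $f$ that vanishes outside $H$. Hence $f_\lambda^2\to f^2$ in $L^1(\Omega)$. From $e^{-\lambda_kt}=\int_{\lambda_kt}^\infty e^{-s}ds$ and dominated convergence, we also get
\begin{equation}\label{e:abel}
t^{\tn/2}h_D(x,x,t)=\int_0^\infty e^{-s}s^{\tn/2}f_{s/t}(x)^2\,ds\longrightarrow\Gamma\big(\tfrac{\tn}{2}+1\big)f(x)^2
\end{equation}
in $L^1(\Omega)$ as $t\to0^+$.

\emph{Positivity of the limit.} Fix $x\in H$, let $\Theta_r$ be as in Lemma \ref{l:coord}, and choose $\zeta\in C_0^\infty(\R^n)$ with $\zeta(0)=1$. For small $r$ the function $\varphi=\zeta\circ\Theta_r$ lies in $C_0^\infty(\Omega)$, and
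\[
\varphi(x)=1,\qquad\|\varphi\|^2=D(x)r^{\tn}\|\zeta\|^2,\qquad r^2\|L\varphi\|_\infty=\Big\|\sum_i(X_i^r)^*X_i^r\zeta\Big\|_\infty\le b,
\]
with $b>0$ independent of $r$. Taking $t=r^2/(2b)$ in \eqref{e:lower} shows that
\[
\liminf_{t\to0^+}t^{\tn/2}h_D(x,x,t)>0 .
\]
Along some sequence $t\to0$, the convergence in \eqref{e:abel} holds almost everywhere. Hence $f>0$ almost everywhere on $H$.

\emph{Conclusion.} Set $\gamma_0=\Gamma(\frac{\tn}{2}+1)f^2$ where $f>0$, and $\gamma_0=1$ on the rest of $\overline\Omega$. This proves \eqref{e:local}, and integration gives \eqref{e:weyl}. Finally, $N(\lambda_k-1)<k\le N(\lambda_k)$, so \eqref{e:weyl} implies $k\lambda_k^{-\tn/2}\to c_0$. Since $c_0>0$ exactly when $|H|>0$, the last two assertions follow.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Bellaiche} A. Bella\"iche, The tangent space in sub-Riemannian geometry, in: Sub-Riemannian Geometry, Progr. Math. 144, Birkh\"auser, 1996, 1--78.

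\bibitem{CC} H. Chen, H.-G. Chen, Estimates of Dirichlet eigenvalues for a class of sub-elliptic operators, Proc. Lond. Math. Soc. (3) 122 (2021), 808--847. Theorem numbers refer to the arXiv version of May 2019.

\bibitem{CCL1} H. Chen, H.-G. Chen, J.-N. Li, Asymptotic behaviour of Dirichlet eigenvalues for homogeneous H\"ormander operators and algebraic geometry approach, arXiv:2203.10450.

\bibitem{CCL2} H. Chen, H.-G. Chen, J.-N. Li, Sharp embedding results and geometric inequalities for H\"ormander vector fields, arXiv:2404.19393.

\bibitem{ChenLuo} H. Chen, P. Luo, Lower bounds of Dirichlet eigenvalues for some degenerate elliptic operators, Calc. Var. Partial Differential Equations 54 (2015), 2831--2852.

\bibitem{ChengLi} S.-Y. Cheng, P. Li, Heat kernel estimates and lower bound of eigenvalues, Comment. Math. Helv. 56 (1981), 327--338.

\bibitem{CHT1} Y. Colin de Verdi\`ere, L. Hillairet, E. Tr\'elat, Small-time asymptotics of hypoelliptic heat kernels near the diagonal, nilpotentization and related results, Ann. H. Lebesgue 4 (2021), 897--971.

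\bibitem{CHT2} Y. Colin de Verdi\`ere, L. Hillairet, E. Tr\'elat, Spectral asymptotics for sub-Riemannian Laplacians, arXiv:2212.02920.

\bibitem{Derridj} M. Derridj, Un probl\`eme aux limites pour une classe d'op\'erateurs du second ordre hypoelliptiques, Ann. Inst. Fourier 21 (1971), 99--148.

\bibitem{FP} C. Fefferman, D. H. Phong, Subelliptic eigenvalue problems, in: Conference on Harmonic Analysis in Honor of Antoni Zygmund (Chicago, 1981), Wadsworth, 1983, 590--606.

\bibitem{Friedrichs} K. O. Friedrichs, The identity of weak and strong extensions of differential operators, Trans. Amer. Math. Soc. 55 (1944), 132--151.

\bibitem{FOT} M. Fukushima, Y. Oshima, M. Takeda, Dirichlet Forms and Symmetric Markov Processes, 2nd ed., de Gruyter, 2011.

\bibitem{Hormander} L. H\"ormander, Hypoelliptic second order differential equations, Acta Math. 119 (1967), 147--171.

\bibitem{KS} S. Kusuoka, D. Stroock, Applications of the Malliavin calculus, Part III, J. Fac. Sci. Univ. Tokyo Sect. IA Math. 34 (1987), 391--442.

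\bibitem{LM} E. Lanconelli, D. Morbidelli, On the Poincar\'e inequality for vector fields, Ark. Mat. 38 (2000), 327--342.

\bibitem{Metivier} G. M\'etivier, Fonction spectrale et valeurs propres d'une classe d'op\'erateurs non elliptiques, Comm. Partial Differential Equations 1 (1976), 467--519.

\bibitem{MM} A. Montanari, D. Morbidelli, Anisotropic estimates of subelliptic type, arXiv:1912.03541.

\bibitem{NSW} A. Nagel, E. M. Stein, S. Wainger, Balls and metrics defined by vector fields I: Basic properties, Acta Math. 155 (1985), 103--147.

\bibitem{Nash} J. Nash, Continuity of solutions of parabolic and elliptic equations, Amer. J. Math. 80 (1958), 931--954.

\bibitem{SC} L. Saloff-Coste, Aspects of Sobolev-Type Inequalities, London Math. Soc. Lecture Note Ser. 289, Cambridge University Press, 2002.

\bibitem{Takanobu} S. Takanobu, Diagonal short time asymptotics of heat kernels for certain degenerate second order differential operators of H\"ormander type, Publ. Res. Inst. Math. Sci. 24 (1988), 169--203.

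\bibitem{Yung} P.-L. Yung, A sharp subelliptic Sobolev embedding theorem with weights, Bull. Lond. Math. Soc. 47 (2015), 396--406.

\end{thebibliography}

\end{document}
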